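\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\OT}{OT}
\DeclareMathOperator{\Var}{Var}

\title{Sharp rates for entropic estimation of optimal transport maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

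\begin{abstract}
We find the rate at which the entropic map, computed by Sinkhorn's algorithm from two samples of size $n$, converges to the optimal transport map. In dimension $d\ge3$, its stochastic error is of order $\min(\eps^{1-d/2}/n,\,n^{-2/d})$ and its squared bias is $\eps^2$ times a smoothed Fisher information. Our upper and lower bounds match for each pair of measures, up to a term $\eps^\alpha$ when the map is $C^\alpha$. The estimator attains the minimax rate $n^{-2\alpha/(2\alpha-2+d)}$, without logarithms, for $\alpha\le3/2$ when the density is $C^{\alpha-1}$ and bounded below on a Lipschitz domain. The threshold $3/2$ is exact. For densities that vanish at the boundary with finite Fisher information, the range extends to $\alpha\le2$. Finally, a local correction of the same Sinkhorn output is minimax optimal for all $\alpha\le2$, with no smoothness of the densities.
\end{abstract}

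\section{Introduction}

Let $P$ and $Q$ be probability measures on $\R^d$, and let $T_0$ solve the Monge problem
\[
\min_{T:\,T_\sharp P=Q}\int\tfrac12|x-T(x)|^2\dd P(x).
\]
We observe independent samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$ and wish to estimate $T_0$ in $L^2(P)$. For $T_0\in C^\alpha$, $\alpha>1$ and $d\ge3$, H\"utter and Rigollet \cite{HR} proved that every estimator has worst-case squared risk at least of order
\begin{equation}\label{eq:minimax}
r_n(\alpha):=n^{-\frac{2\alpha}{2\alpha-2+d}}.
\end{equation}
This holds even when $P$ is uniform on a cube and $T_0$ is a perturbation of the identity supported in that cube. They matched the bound up to logarithms with a wavelet estimator. Plug-in estimators attain it for Lipschitz maps, and for smoother maps if the densities are also smooth \cite{DGS,MBNW,BM}.

A cheaper estimator is the \emph{entropic map} $\hat T$ \cite{Seguy}, the conditional mean of the entropically regularized plan between the two samples. Pooladian and Niles-Weed \cite{PNW} gave its first finite-sample guarantee: for $\alpha\in(1,3]$ and a suitable regularization parameter $\eps$,
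\begin{equation}\label{eq:pnw}
\E\|\hat T-T_0\|_{L^2(P)}^2\lesssim(1+I_0)\,n^{-\frac{\alpha+1}{2(d+\alpha+1)}}\log n,
\end{equation}
where $I_0$ is the Fisher information integrated along the geodesic from $P$ to $Q$. The exponent is at most $2/(d+4)$. They conjectured that a well-tuned entropic estimator is minimax optimal for small $\alpha$, and that their conditions on the densities can be relaxed.

We prove the first conjecture, find exactly how far it holds for $\hat T$, and remove the lower bound on the densities. Our main theorem is a two-sided bound on the risk for all $\eps\le1$. It implies that for $C^\alpha$ maps and $C^s$ source densities bounded below on a cube,
\[
\inf_{\eps>0}\ \sup_{P,Q}\ \E\|\hat T-T_0\|_{L^2(P)}^2\asymp r_n(\beta),\qquad\beta=\min\{\alpha,\,1+s,\,3/2\}.
\]
Even the slowest of these rates, $n^{-2/d}$, is faster than \eqref{eq:pnw}. The restrictions $1+s$ and $3/2$ come from one bias term. We show how to cancel it, which gives the rate $r_n(\alpha)$ for all $\alpha\le2$.

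Several later works are close to ours. The entropic map is minimax optimal when $Q$ is discrete \cite{PDN}. At fixed $\eps$, entropic quantities can be estimated at rate $1/n$, with constants exponential in $1/\eps$ \cite{RS} or polynomial of high degree \cite{Str,GNS}. For example, \cite{GNS} bounds the bias of the empirical cost by $\eps^{-(4d+2)}/n$ for general Lipschitz costs. Mordant \cite{Mor} obtains pointwise limit theorems with variance of order $\eps^{1-d/2}/n$, for $C^4$ densities and under further regularity conditions. Mulcahy and Pal \cite{MP} identify the first-order term of the population bias in a smooth setting. Gonz\'alez-Sanz and Nutz \cite{GN} conjecture that a boundary slows the $L^p$ bias to $\eps^{(1+1/p)/2}$; we confirm this order for $p=2$. To our knowledge, no minimax optimal risk bound for $\hat T$ was known for continuous $P$ and $Q$.

Like \cite{PNW}, we follow Pal \cite{Pal} in comparing the entropic plan with a kernel built from the Bregman divergence of the Brenier potential. We normalize this kernel by a symmetric Sinkhorn scaling, a device familiar from manifold learning \cite{MC}, which makes the comparison accurate to second order. We then insert the sample one cell of diameter $\sqrt\eps$ at a time. On each cell the problem has regularization of order one, so a strong concavity argument in the manner of Rigollet and Stromme \cite{RS} loses only a constant.

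\subsubsection*{Paper outline}
Section~\ref{sec:back} gives background and Section~\ref{sec:main} states the results. Sections~\ref{sec:pop}--\ref{sec:out} prove the upper bound and Section~\ref{sec:low} the lower bound. Section~\ref{sec:corr} treats the corrected estimator and Section~\ref{sec:comp} the running time. The remaining proofs are in the appendices.

\subsubsection*{Notation}
We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|$ for the $L^2(P)$ norm, and $\cX$ for the support of $P$. Balls are closed, and domains are bounded and connected. The mutual information of a coupling $\pi$ is $\MI(\pi)$. Constants, including those in $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $d$, $\cX$, the parameters $M,\mu,L,\Lambda$ below, and any constants in the hypotheses at hand. They never depend on $n$ or $\eps$. They depend on the H\"older constant $H$ only in Corollary~\ref{cor:rates} and Remark~\ref{rem:pop}.

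\section{Background on optimal transport theory}\label{sec:back}

\subsection{The Bregman divergence}
By Brenier's theorem $T_0=\nabla\varphi_0$ with $\varphi_0$ convex. Under our assumptions $T_0$ has an inverse $S_0=\nabla\varphi_0^*$. Translating $Q$, we may take $T_0(0)=0$. Put
\[
D(x,x')=\varphi_0(x)+\varphi_0^*(y)-x\cdot y,\qquad y=T_0(x').
\]
Then $\nabla_xD=T_0(x)-T_0(x')$. If $\mu I\preceq\nabla^2\varphi_0\preceq LI$, then $\frac\mu2|x-x'|^2\le D\le\frac L2|x-x'|^2$. The symmetric part of $D$ is
\[
D^\circ(x,x')=\tfrac12(x-x')\cdot(T_0(x)-T_0(x')).
\]
In the proofs we pull the second sample back by $S_0$. The points $X'_j=S_0(Y_j)$ are i.i.d.\ with law $P$. We write $P_n,P_n',Q_n$ for the empirical measures of the $X_i$, $X_j'$, $Y_j$.

\subsection{Entropic optimal transport}
The quadratic cost and $D$ differ by a function of $x$ plus a function of $x'$. So the empirical entropic plan, pulled back, is the coupling $\hat\pi$ of $P_n$ and $P'_n$ that minimizes
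\[
\cF(\pi)=\eps^{-1}\int D\dd\pi+\MI(\pi).
\]
It is described by convex potentials that satisfy, on all of $\R^d$,
\begin{equation}\label{eq:sink}
\hat\varphi(x)=\eps\log\int e^{(x\cdot y-\hat\psi(y))/\eps}\dd Q_n(y),\qquad
\hat\psi(y)=\eps\log\int e^{(x\cdot y-\hat\varphi(x))/\eps}\dd P_n(x).
\end{equation}
Set $f=\hat\varphi-\varphi_0$ and $g=(\hat\psi-\varphi_0^*)\circ T_0$. Then $\hat\pi=P_n(\mathrm dx)\,\hat\pi^x(\mathrm dx')$, where
\[
\hat\pi^x(\mathrm dx')=e^{-(f(x)+g(x')+D(x,x'))/\eps}P_n'(\mathrm dx')
\]
is a probability measure for every $x\in\R^d$.

For continuous costs on compact sets, entropic potentials exist and are unique up to a constant \cite{Nutz}. Applied to the symmetric cost $D^\circ$, this gives a continuous function $a>0$ on $\cX$ such that
\begin{equation}\label{eq:a}
k^\circ(x,x'):=a(x)a(x')e^{-D^\circ(x,x')/\eps}\quad\text{satisfies}\quad\int k^\circ(x,x')\dd P(x')=1\quad(x\in\cX).
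\end{equation}

For finite measures let $\KL(\nu\|\nu')=\int\log\frac{\mathrm d\nu}{\mathrm d\nu'}\dd\nu-\int\mathrm d\nu+\int\mathrm d\nu'$ and $\He^2(\nu,\nu')=\int(\sqrt{\mathrm d\nu}-\sqrt{\mathrm d\nu'})^2$. We use the elementary inequalities $\He^2\le\KL$ and
\begin{align}
\int\chi\dd\nu&\le\KL(\nu\|\nu')+\int(e^\chi-1)\dd\nu',\label{eq:dv}\\
\Big|\int F\dd(\nu-\nu')\Big|^2&\le2\He^2(\nu,\nu')\int|F|^2\dd(\nu+\nu'),\label{eq:cs}\\
\int\phi\dd\nu&\le2\int\phi\dd\nu'+2\He^2(\nu,\nu')\qquad(0\le\phi\le1).\label{eq:switch}
\end{align}
The first is the duality principle used in \cite{PNW}.

\section{Estimator and main results}\label{sec:main}

The entropic map and its risk are
\[
\hat T(x)=\nabla\hat\varphi(x)=\int T_0(x')\dd\hat\pi^x(x'),\qquad\cR=\E\|\hat T-T_0\|^2.
\]
We make the following assumptions.
\begin{description}
\item[(A1)] $P$ has compact support and a density $p\le M$. Moreover $\varphi_0\in C^2(\R^d)$ and $\mu I\preceq\nabla^2\varphi_0\preceq LI$ with $\mu>0$.
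\item[(A2)] $|\nabla^2\varphi_0(x)-\nabla^2\varphi_0(x')|\le H|x-x'|^{\alpha-1}$ for some $\alpha\in[1,2]$ and $H\ge0$.
\item[(A3)] Any $x,x'\in\cX$ are joined in $\cX$ by a path of length at most $\Lambda|x-x'|$. For every ball $B=B(x,r)$ with $x\in\cX$ and every $u\in C^1(\R^d)$,
\[
P(B(x,2r))\le\Lambda P(B),\qquad\min_{t\in\R}\int_B(u-t)^2\dd P\le\Lambda r^2\int_{B(x,\Lambda r)}|\nabla u|^2\dd P.
\]
\end{description}
We impose the Hessian bounds on all of $\R^d$, which is how they enter the Laplace integrals of \cite{PNW}. For $\alpha=1$, (A2) follows from (A1). The assumptions are symmetric: they also hold for $(Q,\varphi_0^*)$, with $H$ multiplied by a constant.

Assumption (A3) asks for no smoothness of $p$. It holds in the usual setting, where $\cX$ is the closure of a Lipschitz domain and $p$ is bounded below on $\cX$. More generally, it holds on such a domain if $p\asymp\operatorname{dist}(\cdot,\partial\cX)^\kappa$ with $\kappa\ge0$. Indeed, bi-Lipschitz charts reduce this case to the log-concave weight $x_d^\kappa$ on a half-space, where the inequalities are classical.

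Two quantities govern the risk. The first is the smoothed Fisher information
\[
I_\eps=\|\nabla\log Z\|^2,\qquad Z(x)=\int e^{-D(x,x')/\eps}\dd P(x').
\]
The second, with $h=\sqrt\eps$ and $\bar h=h\vee n^{-1/d}$, is
\[
V=\frac1n\quad(d=1),\qquad V=\frac{\log(2/\bar h)}n\quad(d=2),\qquad V=\frac{\bar h^{2-d}}n=\frac{\eps^{1-d/2}}n\wedge n^{-2/d}\quad(d\ge3).
\]

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). For all $n\ge1$ and $\eps\in(0,1]$,
\[
\cR\lesssim\eps^2I_\eps+V+H^2\eps^\alpha.
\]
If $d\ge3$ and $n$ exceeds a constant, then also
\[
\cR+H^2\eps^\alpha\gtrsim\eps^2I_\eps+V.
\]
\end{theorem}

To turn this into rates, let $\omega(t)=\sup_{|z|\le t}\|\sqrt{p(\cdot+z)}-\sqrt p\|_{L^2(\R^d)}$, and write
\[
b^2=\eps^2I_\eps+H^2\eps^\alpha.
\]
Call $P$ \emph{nondegenerate} if $\cX$ is the closure of a Lipschitz domain and $p\ge1/M$ on $\cX$.

\begin{proposition}\label{prop:fisher}
Under (A1)--(A3), for $\eps\le1$,
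\[
\eps^2\lesssim b^2\lesssim\eps\,\omega(\sqrt\eps)^2+H^2\eps^\alpha.
\]
If $P$ is nondegenerate, then $b^2\gtrsim\eps^{3/2}$.
\end{proposition}

\begin{corollary}\label{cor:rates}
Let $d\ge3$ and let $n$ be large.
\begin{enumerate}
\item[(a)] Assume (A1)--(A3) and $\omega(t)\lesssim t^{\alpha-1}$. Then $\eps\asymp n^{-2/(2\alpha-2+d)}$ gives $\cR\lesssim r_n(\alpha)$. The condition on $\omega$ holds in each of these cases:
\begin{itemize}
\item $\alpha=1$;
\item $\alpha\le3/2$, $P$ is nondegenerate and $p\in C^{\alpha-1}(\cX)$;
\item $\alpha\le2$ and $P$ has finite Fisher information, that is, $\sqrt p\in H^1(\R^d)$.
\end{itemize}
\item[(b)] For every nondegenerate $P$ and every map satisfying (A1) and (A2) with $\alpha>3/2$,
\[
\inf_{\eps>0}\cR\gtrsim r_n(3/2)=n^{-3/(d+1)}.
\]
\item[(c)] Fix any $\alpha>1$, $s\ge0$ and a large $M$. Consider all pairs with $\cX=[0,1]^d$, $p\ge1/M$ on $\cX$, $\|p\|_{C^s(\cX)}\le M$, $\nabla^2\varphi_0\succeq I/M$ and $\|\nabla^2\varphi_0\|_{C^{\alpha-1}(\R^d)}\le M$. Over this class,
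\[
\inf_{\eps>0}\ \sup_{P,Q}\ \cR\asymp r_n(\beta),\qquad\beta=\min\{\alpha,\,1+s,\,3/2\}.
\]
\end{enumerate}
\end{corollary}

The lower bound \eqref{eq:minimax} extends to any $P$ whose density is a positive constant on some cube: perturb the map only there, and simulate the observations that fall outside. So the rate in the third case of (a) is minimax too. For $d=1$ and $d=2$, Theorem~\ref{thm:main} with $\eps\le1/n$ gives the rates $1/n$ and $(\log n)/n$.

\begin{remark}\label{rem:pop}
At fixed $\eps$, $\hat T$ converges to the population entropic map $T_\eps$. Letting $n\to\infty$ in Theorems~\ref{thm:bias} and~\ref{thm:var} below gives $\|T_\eps-T_0\|^2+H^2\eps^\alpha\asymp b^2$ in every dimension. If $P$ is nondegenerate, $p\in C^{1/2}(\cX)$ and $\alpha>3/2$, then $\|T_\eps-T_0\|\asymp\eps^{3/4}$ as $\eps\to0$, the order predicted in \cite{GN}. It follows that $I_0$ in \eqref{eq:pnw} must account for the jump of the density at the boundary. For $P=Q$ uniform on a cube it must be read as infinite, since otherwise \cite[Corollary 1]{PNW} would give $\|T_\eps-T_0\|\lesssim\eps$.
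\end{remark}

The bound \eqref{eq:pnw} can also be improved with no condition on the shape of the support, no lower bound on the densities, and no factor $I_0$.

\begin{theorem}\label{thm:free}
Assume only (A1). For $n\ge2$ and $\eps\le n^{-2/(d+2)}$, we have $\cR\lesssim n^{-2/((d+2)\vee4)}\log n$.
\end{theorem}

We prove Theorem~\ref{thm:main} by comparing $\hat T$ with the deterministic map
\[
\bar T=T_0+\nabla\bar f,\qquad\bar f(x)=\eps\log\int a(x')e^{-D(x,x')/\eps}\dd P(x')\quad(x\in\R^d).
\]
The next three results assume (A1)--(A3) and $\eps\le1$.

\begin{theorem}\label{thm:bias}
$\|\bar T-T_0\|^2+H^2\eps^\alpha\asymp b^2$.
\end{theorem}

\begin{theorem}\label{thm:var}
For each fixed $K>0$,
\[
\E\int\sup_{B(x,Kh)}|\hat T-\bar T|^2\dd P(x)\lesssim\cE:=V+H^2\eps^\alpha.
\]
\end{theorem}

\begin{theorem}\label{thm:low}
If $d\ge3$, $b^2\lesssim V$ and $n$ exceeds a constant, then $\cR\gtrsim V$.
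\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:bias} and~\ref{thm:var} give the upper bound. They also give $b^2\le C_1(\cR+H^2\eps^\alpha+V)$, which yields the lower bound when $b^2\ge2C_1V$. When $b^2<2C_1V$, apply Theorem~\ref{thm:low}.
\end{proof}

\section{Population estimates}\label{sec:pop}

We first fix some notation. Put
\[
\eta=Hh^{\alpha-1},\qquad\sigma^2=1\wedge(nh^d)^{-1},\qquad w(x)=P(B(x,h)).
\]
Then $H^2\eps^\alpha=\eps\eta^2$ and $\eps\sigma^2\lesssim V$.

Let $\cU_r$ be the Voronoi partition of $\cX$ generated by a maximal $r$-separated subset. Its members are called \emph{cells}. Each cell lies within distance $r$ of its center and contains the points of $\cX$ at distance less than $r/2$ from it. We have $|\cU_r|\lesssim r^{-d}$ for $r\lesssim1$. Let $\Pi_r$ be conditional expectation given $\cU_r$ under $P$. By doubling, $P(U)\asymp w(x)$ for $x\in U\in\cU_h$. Together with $p\le M$ and Markov's inequality, this gives
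\begin{equation}\label{eq:w}
\int w^{-1}\dd P\lesssim h^{-d},\qquad w\asymp h^d\ \text{ on a set $\cX_0$ with }P(\cX_0)\ge\tfrac12.
\end{equation}

The letter $G$ denotes a kernel on $\cX^2$ of the form $Cw(x)^{-1}e^{-c|x-x'|^2/\eps}$, where $c$ and $C$ may change between occurrences. Doubling gives $w(x')/w(x)\le C(1+|x-x'|/h)^C$. Hence $G$ absorbs such ratios and factors $e^{C|x-x'|/h}$, and its arguments may be exchanged. Summing over dyadic annuli,
\[
\int G\dd P(x')\lesssim1,\qquad\int G^2\dd P(x')\lesssim w(x)^{-1}.
\]
Set $[u]^2=\iint|u(x)-u(x')|^2G\dd P\dd P$, so that $[u]\lesssim\|u\|$. All our upper bounds on $[\,\cdot\,]$ hold for every choice of the constants in $G$.

Finally, let $k(x,x')=a(x)a(x')e^{-D(x,x')/\eps}$. Let $\bar g$ and $\bar S=S_0+\nabla\bar g$ be the analogues of $\bar f$ and $\bar T$ for the transport from $Q$ to $P$. That problem has the same $D^\circ$, so its scaling function is $a\circ S_0$. The next two lemmas are proved in Appendix~\ref{app:omit}.

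\begin{lemma}\label{lem:poinc}
For $u\in C^1(\R^d)$ and $r>0$, $\|u-\Pi_ru\|\lesssim r\|\nabla u\|$ and $[u]\lesssim h\|\nabla u\|$.
\end{lemma}

\begin{lemma}\label{lem:kernel}
Let $x,x'\in\cX$.
\begin{enumerate}
\item[(a)] $a(x)^{-2}\asymp Z(x)\asymp w(x)$. Hence $k,k^\circ\le G$, and $k,k^\circ\gtrsim1/w(x)$ when $|x-x'|\le2h$.
\item[(b)] $|k-k^\circ|\le\eta G$ and $0\le k(x,x')+k(x',x)-2k^\circ(x,x')\le\eta^2G$.
\item[(c)] With $v(x)=\int(x'-x)k^\circ\dd P(x')$, we have $\nabla\bar g(T_0(x))=v(x)+O(h\eta)$ and
\[
\nabla\bar f(x)=\int(T_0(x')-T_0(x))k^\circ\dd P(x')+O(h\eta)=\nabla^2\varphi_0(x)v(x)+O(h\eta).
\]
\item[(d)] $\bar f(x+z)\le\bar f(x)+\nabla\bar f(x)\cdot z+C|z|^2$ for all $z\in\R^d$. For fixed $K$, $|\nabla\bar f|\lesssim h$ and $|\nabla^2\bar f|\lesssim1$ on $B(x,Kh)$. The same holds for $\bar g$ at $T_0(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
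Let $m=\eps\nabla\log Z$, so that $\|m\|^2=\eps^2I_\eps$. The vector $m(x)$ is the mean of $T_0(x')-T_0(x)$ under $Z(x)^{-1}e^{-D/\eps}P(\mathrm dx')$. The vector $\nabla\bar f(x)$ is its mean after reweighting by $a(x')/a(x)$. By Lemma~\ref{lem:kernel}(a), the normalizing constant of the reweighting is $\gtrsim1$. Since $|t-1|\le(1\vee t)|\log t|$,
\begin{equation}\label{eq:b1}
\|\nabla\bar f-m\|\lesssim h[\log a].
\end{equation}
We bound $[\log a]$ in two ways.

First, $ae^{\bar f/\eps}=\int k\dd P(x')$ is of order one and equals $1+O(\eta)$. By Lemma~\ref{lem:poinc}, $[\log a]\lesssim\|\nabla\bar f\|/h+\eta$. Then \eqref{eq:b1} gives $\|m\|\lesssim\|\nabla\bar f\|+h\eta$.

Second, let $u=\log(a\sqrt Z)$, which is bounded by a constant, and write $u'=u(x')$. Put
\[
k^\sharp=e^{-u-u'}k^\circ=\frac{e^{-D^\circ/\eps}}{\sqrt{Z(x)Z(x')}},\qquad t(x)=\int k^\sharp\dd P(x').
\]
The kernel $e^{-D/\eps}/Z(x)$ integrates to one in $x'$, and it differs from $k^\sharp$ by at most $(\eta+|\log Z(x)-\log Z(x')|)G$. Thus $\|t-1\|\lesssim\eta+[\log Z]\lesssim b/h$. By symmetry of both kernels,
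\[
2\int u(1-t)\dd P=\iint(u+u')(1-e^{-u-u'})k^\circ\dd P\dd P
\gtrsim\sum_{U\in\cU_h}\frac1{P(U)}\iint_{U^2}(u+u')^2\dd P\dd P\ge2\|u\|^2.
\]
Hence $\|u\|\lesssim b/h$, and
\begin{equation}\label{eq:loga}
[\log a]\le[u]+\tfrac12[\log Z]\lesssim b/h.
\end{equation}
Now \eqref{eq:b1} gives $\|\nabla\bar f\|\lesssim b$.
\end{proof}

\section{In-sample estimates}\label{sec:in}

The main step is to show that $\hat\pi$ is close to $\gamma_n=k\cdot(P_n\otimes P'_n)$.

\begin{proposition}\label{prop:kl}
$\E\KL(\hat\pi\|\gamma_n)\lesssim\cE/\eps$.
\end{proposition}

We pass from $P$ to $P_n$ through the measure
\[
\tilde P=\sum_{U\in\cU_h}P_n(U)\,P(\cdot\mid U),
\]
and define $\tilde P'$ in the same way from $P_n'$. Each of the two passages needs a lemma; both are proved in Appendix~\ref{app:omit}.

\begin{lemma}\label{lem:w2}
$\E W_2^2(\tilde P,P)\lesssim V$.
\end{lemma}

\begin{lemma}\label{lem:cell}
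Let $\lambda$ be a probability measure on the unit ball and $\lambda_m$ the empirical measure of $m$ independent draws from it. Let $\zeta$ be a bounded random vector with law $\nu$, on a separate space with expectation $\bE$. Let $\OT(\lambda,\nu)$ be the minimum of $-\int x\cdot z\dd\pi+\MI(\pi)$ over couplings of $\lambda$ and $\nu$. For every event $A$ of that space,
\[
\E\OT(\lambda_m,\nu)-\OT(\lambda,\nu)\le\frac2m\bE e^{24|\zeta|\one_A}+2\bE|\zeta|\one_{A^c}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:kl}]
Let $\pi^\circ=k^\circ\cdot(P\otimes P)$. By symmetry $\int(D-D^\circ)\dd\pi^\circ=0$, so $\cF(\pi^\circ)=2\int\log a\dd P$. Also
\[
\KL(\hat\pi\|\gamma_n)=\cF(\hat\pi)-\int\log a\dd(P_n+P'_n)+\gamma_n(\cX^2)-1,
\]
and $\E\gamma_n(\cX^2)-1\lesssim\eta^2$ by Lemma~\ref{lem:kernel}(b). It therefore suffices to build a coupling $\pi$ of $P_n$ and $P'_n$ with $\E\cF(\pi)\le\cF(\pi^\circ)+C\cE/\eps$.

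\emph{Step 1: the cell masses.} Condition on the numbers of points that the two samples place in each cell of $\cU_h$. As in the shadow construction of \cite{EN}, form a Markov chain $\tilde X,X,X',\tilde X'$ with expectation $\bE$. Here $(X,X')\sim\pi^\circ$, while $(X,\tilde X)$ and $(X',\tilde X')$ are $W_2$-optimal couplings of $P$ with $\tilde P$ and with $\tilde P'$. Let $\tilde\pi$ be the law of $(\tilde X,\tilde X')$, and put
\[
\xi=|X-X'|/h,\qquad W=|\tilde X-X|/h,\qquad W'=|\tilde X'-X'|/h.
\]
Data processing gives $\MI(\tilde\pi)\le\MI(\pi^\circ)$.

Write $Y=T_0(X')$ and $\tilde Y=T_0(\tilde X')$. As a function of $(x,y)$, $D$ has bounded Hessian, so
\[
D(\tilde X,\tilde X')\le D(X,X')-(Y-T_0(X))\cdot(\tilde X-X)-(X-X')\cdot(\tilde Y-Y)+C\eps(W^2+W'^2).
\]
By the Markov property and Lemma~\ref{lem:kernel}(c),(d), the first linear term has mean at most
\[
-\bE\,\nabla\bar f(X)\cdot(\tilde X-X)+C\eps\eta\,\bE W\le\int\bar f\dd(P-\tilde P)+C\eps(\eta^2+\bE W^2).
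\]
The second is bounded in the same way with $\bar g$. Now average over the counts. The integrals of $\bar f$ and $\bar g\circ T_0$ have mean zero, because $\E\tilde P=\E\tilde P'=P$. By Lemma~\ref{lem:w2},
\[
\E\cF(\tilde\pi)\le\cF(\pi^\circ)+C\cE/\eps.
\]

\emph{Step 2: the first sample.} Keep the counts fixed. For a cell $U$ containing $n_U\ge1$ points of the first sample, let $\pi_U$ be $\tilde\pi$ conditioned on $\tilde X\in U$. Its first marginal is $P(\cdot\mid U)$; call the second $\nu_U$. By the chain rule,
\[
\cF(\tilde\pi)=\MI(\text{cell of }\tilde X;\,\tilde X')+\sum_U\frac{n_U}n\cF(\pi_U).
\]
Replace each $\pi_U$ by the $\cF$-optimal coupling of $P_n(\cdot\mid U)$ and $\nu_U$. This yields a coupling of $P_n$ and $\tilde P'$ and leaves the first term unchanged.

Given the counts, $P_n(\cdot\mid U)$ is the empirical measure of $n_U$ draws from $P(\cdot\mid U)$, and $\nu_U$ is fixed. Let $c_U$ be the center of $U$. Up to functions of a single variable, $D/\eps$ is minus the inner product of $(x-c_U)/h$ and $(T_0(x')-T_0(c_U))/h$. Those functions contribute nothing to the expected change in $\cF$. We apply Lemma~\ref{lem:cell}, conditionally on $\tilde X\in U$, with
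\[
\zeta=(\tilde Y-T_0(c_U))/h,\qquad A=\{W\le1,\,W'\le1\}.
\]
We have $|\zeta|\lesssim1+\xi+W+W'$. Since $k^\circ\le G$, the Markov property bounds both $\bE[e^{C\xi}\mid X,\tilde X]$ and $\bE[e^{C\xi}\mid X',\tilde X']$ by constants. Therefore
\[
\bE\big[e^{24|\zeta|\one_A}\mid\tilde X\in U\big]\lesssim1,\qquad\bE|\zeta|\one_{A^c}\lesssim\bE(W^2+W'^2),
\]
where in the second bound $U$ is the cell of $\tilde X$. The expected increase of $\cF$ is thus at most a constant times
\begin{equation}\label{eq:local}
\sum_{U:\,n_U\ge1}\frac{n_U}n\cdot\frac1{n_U}+\bE(W^2+W'^2)\lesssim\sigma^2+\bE(W^2+W'^2).
\end{equation}

\emph{Step 3: the second sample.} Condition also on the first sample. Realize the new coupling as $(X'',\tilde X')$, drawing $X''$ given $\tilde X'$ and the cell of $\tilde X$. Then $|X''-\tilde X|\le2h$. Repeat Step 2 on the cells of $\tilde X'$, with unit-ball variable $(T_0(x')-T_0(c_U))/(Lh)$ and $\zeta=L(X''-c_U)/h$. Again $|\zeta|\lesssim1+\xi+W+W'$, so \eqref{eq:local} bounds the expected increase. The result is a coupling of $P_n$ and $P_n'$. By Lemma~\ref{lem:w2}, the mean of \eqref{eq:local} is $\lesssim V/\eps$.
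\end{proof}

We record a consequence for the error $\nabla f=\hat T-T_0$. For a small constant $c_0$, let
\[
\gamma_n^x=k(x,\cdot)P_n',\qquad\kappa(x)=\KL(\hat\pi^x\|\gamma_n^x),\qquad E(x)=\int e^{c_0|x-x'|^2/\eps}\dd\gamma_n^x(x').
\]
Then $\int\kappa\dd P_n=\KL(\hat\pi\|\gamma_n)$. Since $k\le G$, we have $\E E(x)\le C_0$ and $\Var E(x)\lesssim1/(nw(x))$. So $E^+=(E-2C_0)_+$ satisfies $\E E^+(x)\lesssim1\wedge(nw(x))^{-1}$. As $E^+$ depends only on the second sample, \eqref{eq:w} gives
\begin{equation}\label{eq:kappa}
\E\int(\kappa+E^+)\dd P_n\lesssim\cE/\eps.
\end{equation}
Jensen's inequality and \eqref{eq:dv} give $|\nabla f|^2\le C\eps(\kappa+E^++2C_0)$. Hence, for a large enough constant $K_0$,
\begin{equation}\label{eq:large}
\E\int|\nabla f|^2\one\{|\nabla f|>K_0h\}\dd P_n\lesssim\cE.
\end{equation}

\section{Out-of-sample estimates}\label{sec:out}

To leave the sample, we need to know that $\hat\pi^x$ has Gaussian tails for most $x$. Let $\delta\in(0,1/2]$ be a small constant. Call a cell of $\cU_{\delta r}$ \emph{bad} if $|\nabla f|>\delta r$ at all of its points. Call the scale $r$ \emph{bad for} $x\in\cX$ if a bad cell of $\cU_{\delta r}$ meets $B(x,2\Lambda r)$. By doubling,
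\begin{equation}\label{eq:bad}
P\{x:r\text{ is bad for }x\}\lesssim\sum_{U\in\cU_{\delta r}\text{ bad}}P(U).
\end{equation}

\begin{lemma}\label{lem:tail}
If $\delta$ is small enough and $r$ is not bad for $x$, then for all $\tilde x\in B(x,\delta r)$,
\[
\hat\pi^{\tilde x}\{x':r\le|x'-x|\le2r\}\le Ce^{-cr^2/\eps}.
\]
\end{lemma}

\begin{proof}
Let $U\in\cU_{\delta r}$ meet the annulus at a point $z_0$. Join $z_0$ to $x$ by a path in $\cX$ of length at most $2\Lambda r$. Mark points $z_0,\dots,z_J=x$ on it at spacing at most $\delta r$, with $J\le2\Lambda/\delta+1$. In the cell of $z_j$ choose $x_j$ with $|\nabla f(x_j)|\le\delta r$, and set $x_{J+1}=\tilde x$.

We have $|x_{j+1}-x_j|\le5\delta r$. Also $\nabla^2f\succeq-LI$, because $\hat\varphi$ is convex. Hence $f(x_j)-f(x_{j+1})\le(5+13L)\delta^2r^2$. Summing gives $f(x_0)-f(\tilde x)\le C\delta r^2$, with $C$ independent of $\delta$. At points $x'\in U$ of the annulus,
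\[
\eps\log\frac{\mathrm d\hat\pi^{\tilde x}}{\mathrm d\hat\pi^{x_0}}(x')=f(x_0)-f(\tilde x)+D(x_0,x')-D(\tilde x,x')\le\Big(C\delta+2L\delta^2-\frac\mu8\Big)r^2.
\]
For small $\delta$ this is at most $-\mu r^2/16$. Since $\hat\pi^{x_0}$ is a probability measure, the claim follows by summing over the $O(\delta^{-d})$ cells that meet the annulus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
We may assume $K\ge K_0\vee2$. Write $\Xi(x)=\sup_{B(x,Kh)}|\hat T-\bar T|$.

\emph{Step 1: a coarse bound.} Consider the scales $r=2^jK\bar h/\delta$, $j\ge0$, that do not exceed the diameter of $\cX$. Let $\rho(x)$ be the largest one that is bad for $x$, or $0$ if there is none. Summing Lemma~\ref{lem:tail} over the larger scales and using Lemma~\ref{lem:kernel}(d),
\begin{equation}\label{eq:coarse}
\Xi(x)\lesssim\rho(x)+\bar h.
\end{equation}
Call a cell \emph{light} if $P_n(U)<P(U)/2$. By Chebyshev's inequality, the light cells of $\cU_r$ have expected total $P$-mass at most $4|\cU_r|/n$. The bad cells of $\cU_{\delta r}$ that are not light have total $P$-mass at most $2P_n(|\nabla f|>\delta r)$. So \eqref{eq:bad} and \eqref{eq:large} give
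\[
\E\int\rho^2\dd P\lesssim\sum_r\Big(r^2\,\E P_n(|\nabla f|>\delta r)+\frac{r^{2-d}}n\Big)\lesssim\cE.
\]
If $h\le n^{-1/d}$, then $\bar h^2\lesssim V$ and we are done. Suppose $\bar h=h$. By \eqref{eq:coarse}, the points with $\rho(x)>0$ contribute $O(\cE)$. The other points in light cells of $\cU_h$ contribute $O(\eps\sigma^2)$.

\emph{Step 2: a fine bound.} Let $\rho(x)=0$, and let $x_0$ be any point in the cell $U\in\cU_h$ of $x$. Put
\[
\zeta(x')=(T_0(x')-T_0(x_0))/h,\qquad F_\theta=(1,\zeta)e^{\theta\cdot\zeta}\quad(|\theta|\le K+2).
\]
Moving the base point tilts the conditional law exponentially, so
\[
\hat T(x_0+h\theta)=T_0(x_0)+h\,\frac{\int\zeta e^{\theta\cdot\zeta}\dd\hat\pi^{x_0}}{\int e^{\theta\cdot\zeta}\dd\hat\pi^{x_0}}.
\]
The same formula holds for $\bar T$, with $\gamma^{x_0}=k(x_0,\cdot)P$ in place of $\hat\pi^{x_0}$. Both measures have mass of order one. By Lemmas~\ref{lem:tail} and~\ref{lem:kernel}(a), $e^{c|\zeta|^2}$ has bounded integral under both. So the numerators are bounded above and, by Jensen's inequality, the denominators are bounded below. It follows that
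\[
\Xi(x)\lesssim h\sup_\theta\Big|\int F_\theta\dd(\hat\pi^{x_0}-\gamma_n^{x_0})\Big|+h\Delta(x_0),\qquad\Delta(x_0):=\sup_\theta\Big|\int F_\theta\dd(\gamma_n^{x_0}-\gamma^{x_0})\Big|.
\]
By \eqref{eq:cs}, the square of the first supremum is $\lesssim\kappa(x_0)(1+E^+(x_0))$. When $E^+(x_0)>1$ we use \eqref{eq:coarse} instead. In both cases,
\begin{equation}\label{eq:fine}
\Xi(x)^2\lesssim\eps\,(\kappa+E^++\Delta^2)(x_0).
\end{equation}

For fixed $x_0$, the integral defining $\Delta(x_0)$ and its $\theta$-derivatives of order at most $d$ are centered averages over the second sample. Each has variance $\lesssim n^{-1}\int G^2\dd P\lesssim1/(nw(x_0))$. The Sobolev embedding $H^d\subset L^\infty$ on the $\theta$-ball gives $\E\Delta(x_0)^2\lesssim1/(nw(x_0))$. Hence $\E\int\Delta^2\dd P_n\lesssim\sigma^2$.

If $U$ is not light, average \eqref{eq:fine} over $x_0\sim P_n(\cdot\mid U)$ and use $P(U)\le2P_n(U)$. The remaining points therefore contribute at most $C\eps\,\E\int(\kappa+E^++\Delta^2)\dd P_n$, which is $O(\cE)$ by \eqref{eq:kappa}.
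\end{proof}

\section{Lower bounds}\label{sec:low}

If $f$ were constant, the first marginal constraint would fail by a relative amount $\sigma$. We show that $f$ must oscillate enough to repair this.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $N$ be a large constant, chosen at the end.

Suppose first that $nh^d\le N$. Let $r_1=C_2\bar h$, with $C_2$ so large that the bounds of Lemma~\ref{lem:tail} at the scales $r=2^jr_1$ sum to less than one. If $P'_n(B(x,r_1))=0$, one of these scales must be bad for $x$, since $\hat\pi^x$ has mass one. By \eqref{eq:bad},
\[
r_1^2\,P\{x:P'_n(B(x,r_1))=0\}\lesssim\sum_rr^2P(|\nabla f|>\delta r)\lesssim\|\nabla f\|^2.
\]
Each ball $B(x,r_1)$ has $P$-mass $O(N/n)$. For large $n$ it is therefore empty with probability bounded below. Thus $\cR\gtrsim\bar h^2\ge V$.

Now suppose $nh^d>N$. Then $\sigma^2<1/N$, $V=\eps\sigma^2$ and $b^2+\cE\lesssim\eps\sigma^2$. Proposition~\ref{prop:fisher} gives $\eps\lesssim\sigma^2$, so $h$ is small. The constants below do not depend on $N$.

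\emph{Step 1: a comparison plan.} Define
\[
k_1(x,x')=a(x')^2e^{-D(x,x')/\eps},\qquad t(x')=\int k_1\dd P_n(x),\qquad\gamma_1=k_1\cdot(P_n\otimes P'_n),\qquad\pi_1=\gamma_1/t(x').
\]
The second marginal of $\pi_1$ is $P'_n$. Its first marginal is $\Theta P_n$, where $\Theta(x)=\int(k_1/t)\dd P_n'$. By \eqref{eq:loga}, $\E\He^2(\gamma_n,\gamma_1)\lesssim[\log a]^2\lesssim\sigma^2$. Comparing second marginals gives
\[
\He^2(\pi_1,\gamma_1)=\int(\sqrt t-1)^2\dd P_n'\le\He^2(\hat\pi,\gamma_1).
\]
With Proposition~\ref{prop:kl}, this shows that
\begin{equation}\label{eq:close}
\E\He^2(\nu,\nu')\lesssim\sigma^2\qquad\text{for all }\nu,\nu'\in\{\hat\pi,\gamma_1,\pi_1\}.
\end{equation}

\emph{Step 2: $\Theta$ fluctuates.} Let $\tau$ be $1/t$ clipped to $[1/2,2]$, and let $\tilde\Theta(x)=\int k_1\tau\dd P'_n$. Then
\[
\int|\Theta-\tilde\Theta|\dd P_n\le\int|1-t\tau|\dd P_n'\lesssim\int(\sqrt t-1)^2\dd P'_n,
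\]
which has mean $O(\sigma^2)$.

Condition on the first sample and let $x\in\cX_0$. Then $\tilde\Theta(x)$ is an average of $n$ i.i.d.\ variables in $[0,Ch^{-d}]$, with mean $O(1)$ and second moment $\asymp h^{-d}$. As $h$ is small, $\tilde\Theta(x)$ has variance $\asymp\sigma^2$ and fourth central moment $\lesssim\sigma^4+\sigma^6$. By H\"older's inequality its mean absolute deviation is $\gtrsim\sigma$, and so is its mean distance from any constant. Since $P(\cX_0)\ge1/2$, for large $N$,
\begin{equation}\label{eq:theta}
\E\int|\Theta-1|\dd P_n\gtrsim\sigma.
\end{equation}

\emph{Step 3: $f$ oscillates.} Fix $x'$. Let $\nu$ and $u^2\nu$ be the conditional laws of $x$ under $\pi_1$ and $\hat\pi$, so that $u\propto e^{-f/(2\eps)}$. Using $|u^2-1|\le2|u-1|+(u-1)^2$ and $1-\int u\dd\nu=\frac12\int(u-1)^2\dd\nu$,
\[
\int|u^2-1|\dd\nu\le2\iint|u(x_1)-u(x_2)|\dd\nu\dd\nu+2\int(u-1)^2\dd\nu.
\]
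If $u(x_1),u(x_2)\le2$, then $|u(x_1)-u(x_2)|\le2\wedge(|f(x_1)-f(x_2)|/\eps)$. Otherwise $|u(x_1)-u(x_2)|\le2\max_i(u(x_i)-1)^2$. Put $\phi(x,x')=1\wedge(|f(x)-f(x')|/\eps)$. Apply the triangle inequality through $f(x')$ and integrate in $x'$ to get
\begin{equation}\label{eq:phi}
\E\int|\Theta-1|\dd P_n\le\E\,|\hat\pi-\pi_1|(\cX^2)\lesssim\E\int\phi\dd\pi_1+\sigma^2.
\end{equation}

\emph{Step 4: from the sample to $P$.} Let $\lambda\in(0,1)$ and $\Pi=\Pi_{\lambda h}$. Let $O$ be the union of the cells of $\cU_{\lambda h}$ with $P_n(U)>2P(U)$, and define $O'$ likewise from $P'_n$. On such a cell $P_n(U)\le2(P_n(U)-P(U))^2/P(U)$, so $\E P_n(O)\lesssim\lambda^{-d}\sigma^2$. We have $\phi\le\phi_1(x)+\phi_2(x')+\phi_3$, where
\[
\phi_1=\one_O+\one_{O^c}\Big(1\wedge\frac{|f-\Pi f|}\eps\Big),\qquad
\phi_3=\one_{O^c\times O'^c}\Big(1\wedge\frac{|\Pi f(x)-\Pi f(x')|}\eps\Big),
\]
and $\phi_2$ is $\phi_1$ with $O'$ in place of $O$. By \eqref{eq:switch} and \eqref{eq:close}, we may integrate $\phi_1$ and $\phi_2$ against $\hat\pi$, and $\phi_3$ against $\gamma_1$. This costs a factor $2$ and an error $O(\sigma^2)$.

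For $\phi_1$, split $f=\bar f+(f-\bar f)$. The first part is deterministic, and $\|\bar f-\Pi\bar f\|\lesssim\lambda hb$. On the cell of any point $x$, the second part oscillates by at most $4\lambda h\sup_{B(x,2h)}|\hat T-\bar T|$. Theorem~\ref{thm:var} gives
\[
\E\int\phi_1\dd P_n\lesssim\lambda^{-d}\sigma^2+\lambda(b+\sqrt{\cE})/h\lesssim\lambda^{-d}\sigma^2+\lambda\sigma,
\]
and likewise for $\phi_2$. Next, $\phi_3$ is constant on products of cells, and the supremum of $k_1$ over such a product is bounded by $G$ throughout it. By Lemma~\ref{lem:poinc},
\[
\int\phi_3\dd\gamma_1\lesssim\eps^{-1}[\Pi f]\lesssim\eps^{-1}\big([f]+\|f-\Pi f\|\big)\lesssim\|\nabla f\|/h.
\]
Combining these bounds with \eqref{eq:theta} and \eqref{eq:phi},
\[
\sigma\le C\big(\sqrt{\cR}/h+\lambda\sigma+\lambda^{-d}\sigma^2\big).
\]
Choose $\lambda$ small and then $N$ large. This gives $\cR\gtrsim\eps\sigma^2=V$.
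\end{proof}

\section{Bias correction}\label{sec:corr}

The same run of Sinkhorn's algorithm also gives the backward map $\hat S=\nabla\hat\psi$. By Lemma~\ref{lem:kernel}(c), the biases of the two maps come from the same vector field:
\begin{equation}\label{eq:reflect}
\bar T(x)-T_0(x)=\nabla^2\varphi_0(x)\big(\bar S(T_0(x))-x\big)+O(h\eta)\qquad(x\in\cX).
\end{equation}
We estimate $T_0$ by fitting this relation locally. Unlike centering by self-transport \cite{PCN}, this requires no second transport problem.

Fix $K\ge1$ and a point $x$. For an affine map $\ell(z)=y+A(z-x)$, define the residual
\[
e_\ell(z)=\hat T(z)-\ell(z)-A\big(\hat S(\ell(z))-z\big).
\]
Minimize $\max\{|e_\ell(X_i)|:X_i\in B(x,Kh)\}$ over $|y-\hat T(x)|\le Kh$ and symmetric $A$ with $\mu I\preceq A\preceq LI$. An empty maximum is zero. Let $\check T(x)$ be the $y$-component of a measurably chosen minimizer.

\begin{theorem}\label{thm:corr}
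Assume (A1)--(A3), and let $\cX$ be the closure of a Lipschitz domain. If $K$ is a large enough constant, then for all $n\ge1$ and $\eps\le K^{-2}$,
\[
\E\|\check T-T_0\|^2\lesssim V+H^2\eps^\alpha.
\]
In particular, for $d\ge3$ and every $\alpha\in[1,2]$, the choice $\eps\asymp n^{-2/(2\alpha-2+d)}$ gives risk $\lesssim(1+H^2)\,r_n(\alpha)$.
\end{theorem}

\begin{proof}
In this proof, only $C_K$ and the constants in $\lesssim$ depend on $K$. For $x\in\cX$ put
\[
\Gamma(x)=h\eta+\sup_{B(x,Kh)}|\hat T-\bar T|+\sup_{B(T_0(x),LKh)}|\hat S-\bar S|.
\]
Theorem~\ref{thm:var}, applied in both directions, gives $\E\int\Gamma^2\dd P\lesssim\cE$. The constraint on $y$ ensures that $|\check T(x)-T_0(x)|\lesssim h+\Gamma$ always.

The set $\cX\cap B(x,Kh)$ contains a ball of radius proportional to $Kh$. Place $d+1$ smaller balls at the vertices of a regular simplex inside it. If each contains a sample point, then the convex hull of the $X_i\in B(x,Kh)$ contains a ball of radius $c_1Kh$. By doubling, this fails with probability $\lesssim1\wedge(nw(x))^{-1}$. The failure event therefore contributes $O(\cE)$ to the risk, and so does the event $\Gamma>h$. Assume that neither occurs.

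Let $\ell_0$ be the affine Taylor approximation of $T_0$ at $x$, with matrix $A_0=\nabla^2\varphi_0(x)$. It is feasible for large $K$, since $|\hat T(x)-T_0(x)|\le Ch+\Gamma$. For $z\in\cX\cap B(x,Kh)$, (A2) gives $|\ell_0(z)-T_0(z)|\le C_Kh\eta$ and $|\nabla^2\varphi_0(z)-A_0|\le C_K\eta$. With \eqref{eq:reflect} and Lemma~\ref{lem:kernel}(d), this yields
\[
|e_{\ell_0}(z)|\le C_K\Gamma,\qquad|\hat S(\ell_0(z))-z|\le Ch+C_K\Gamma.
\]
So the minimizer $\ell$ satisfies $|e_\ell(X_i)|\le C_K\Gamma$ at the sample points in $B(x,Kh)$. Now
\[
e_{\ell_0}-e_\ell=(\ell-\ell_0)+A(\hat S\circ\ell-\hat S\circ\ell_0)+(A-A_0)(\hat S\circ\ell_0-\mathrm{id}).
\]
Take the inner product with $A^{-1}(\ell-\ell_0)$. The middle term becomes nonnegative, because $\hat S$ is monotone. At those sample points we obtain
\[
|\ell-\ell_0|\le C_K\Gamma+C_3h|A-A_0|.
\]
This bound extends to their convex hull, where the maximum of the left side is at least $c_1Kh|A-A_0|$. If $c_1K\ge2C_3$, then $h|A-A_0|\lesssim\Gamma$. Hence $|\check T(x)-T_0(x)|=|\ell(x)-\ell_0(x)|\lesssim\Gamma$.
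\end{proof}

\section{Computational aspects}\label{sec:comp}

The upper bound in Theorem~\ref{thm:main} survives early stopping. Suppose a Sinkhorn iterate $\pi$ has first marginal $P_n$, and second marginal within $\ell^1$ distance $\tau$ of $P'_n$. Its potential $g$ has oscillation $O(1)$, so weak duality gives
\[
\eps^{-1}\int D\dd\pi+\KL(\pi\|P_n\otimes P_n')=-\eps^{-1}\int\big(f(x)+g(x')\big)\dd\pi\le\cF(\hat\pi)+C\tau/\eps.
\]
Doubling and Lemma~\ref{lem:kernel}(a) give $|\log a|\lesssim\log(2/h)$. Hence $\KL(\pi\|\gamma_n)\le\KL(\hat\pi\|\gamma_n)+C\tau/\eps$.

After Proposition~\ref{prop:kl}, the proof of the upper bound uses only the first equation in \eqref{eq:sink}. The bound therefore holds for the iterate, with an extra term $\tau$. Accuracy $\tau$ is reached after $O(\tau^{-1}(\eps^{-1}+\log n))$ iterations \cite[Theorem 1]{DGK}, each of cost $O(n^2)$. Taking $\tau=\eps^\alpha$, the rate in Corollary~\ref{cor:rates}(a) is attained in time $O(n^{2+2(\alpha+1)/(2\alpha-2+d)})$.

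\section{Conclusion and future directions}

The entropic map behaves like a kernel estimator of bandwidth $\sqrt\eps$. It is minimax optimal at low smoothness, and it is limited by the bias from rough densities and from the boundary. Comparing the forward and backward maps removes that bias.

Some questions remain. For $\alpha>2$, Corollary~\ref{cor:rates} rules out $\hat T$, and we do not know whether a higher-order correction attains $r_n(\alpha)$. Our lower bound does not cover $d\le2$. We have not treated unbounded supports or a data-driven choice of $\eps$.

\appendix

\section{Omitted proofs}\label{app:omit}

\subsection{Proofs from Section~\ref{sec:pop}}

\begin{proof}[Proof of Lemma~\ref{lem:poinc}]
Apply the Poincar\'e inequality on the balls $B_U=B(c_U,2r)$, where $c_U$ is the center of $U\in\cU_r$. Their $\Lambda$-dilates have bounded overlap, which gives the first bound. For the second, take $r=2^jh$. If $x\in U$ and $|x-x'|\le r$, then $x,x'\in B_U$ and $P(B_U)\le C^{j+1}w(x)$. Thus
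\[
\iint_{|x-x'|\le2^jh}\frac{|u(x)-u(x')|^2}{w(x)}\dd P\dd P\lesssim C^j4^j\eps\|\nabla u\|^2.
\]
Sum over $j\ge0$ with the weights $e^{-c4^{j-1}}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
(a) Doubling and the quadratic bounds on $D$ give $Z\asymp w$. For $U\in\cU_h$,
\[
P(U)\ge\iint_{U^2}k^\circ\dd P\dd P\gtrsim\Big(\int_Ua\dd P\Big)^2,
\]
so $\int_Ua\dd P\lesssim\int_Uw^{-1/2}\dd P$. Summing over cells in \eqref{eq:a},
\[
a(x)^{-1}\lesssim\int w(x')^{-1/2}e^{-c|x-x'|^2/\eps}\dd P(x')\lesssim w(x)^{1/2}.
\]
Insert this lower bound on $a$ into \eqref{eq:a} and integrate only over $B(x,h)$. This gives $a(x)^{-1}\gtrsim w(x)^{1/2}$.

(b) Put $z=x'-x$. By (A2), both $D(x,x')$ and $D(x',x)$ are within $H|z|^{\alpha+1}/2$ of $z^\top\nabla^2\varphi_0(x)z/2$. So $|D-D^\circ|/\eps\le\eta(|z|/h)^{\alpha+1}$. Now use $|e^s-e^t|\le|s-t|e^{s\vee t}$ and the identity
\[
k(x,x')+k(x',x)-2k^\circ(x,x')=\big(\sqrt{k(x,x')}-\sqrt{k(x',x)}\big)^2.
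\]

(c) The vector $\nabla\bar f(x)$ is the mean of $T_0(x')-T_0(x)$ under the normalization $\bar\gamma^x$ of $k(x,\cdot)P$. The normalizing constant is of order one and equals $1+O(\eta)$. So (b) gives the first expression for $\nabla\bar f$. The second follows from $|T_0(x')-T_0(x)-\nabla^2\varphi_0(x)z|\le H|z|^\alpha$. The formula for $\nabla\bar g$ is the first expression for the reversed problem.

(d) Under $\bar\gamma^x$, the vector $(T_0(x')-T_0(x))/h$ has subgaussian norm $O(1)$, by (a). With $\bar\varphi=\varphi_0+\bar f$,
\[
\bar\varphi(x+z)-\bar\varphi(x)-\bar T(x)\cdot z=\eps\log\int e^{z\cdot(T_0(x')-\bar T(x))/\eps}\dd\bar\gamma^x\le C|z|^2.
\]
Since $\varphi_0$ is convex, the first claim follows. The derivatives $\nabla\bar\varphi(x+z)$ and $\eps\nabla^2\bar\varphi(x+z)$ are the mean and covariance of $T_0(x')$ under the tilted law. For $|z|\le Kh$, the same vector still has subgaussian norm $O(1)$ under that law. This gives the second claim.
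\end{proof}

\subsection{Proofs from Section~\ref{sec:in}}

\begin{proof}[Proof of Lemma~\ref{lem:w2}]
We use Peyre's inequality \cite{Pey}; see \cite{NB} for related bounds in density estimation. It states that
\[
W_2(\tilde P,P)\le2\sup\Big\{\int u\dd(\tilde P-P):u\in C^1,\ \|\nabla u\|\le1\Big\}.
\]
Here $\int u\dd(\tilde P-P)=\int\Pi_hu\dd(P_n-P)$. Complete the mean-zero $C^1$ functions in the norm $\|\nabla u\|$, and view $\Pi_h$ as an operator from this Hilbert space to $L^2(P)$, with singular values $s_j$. Expanding in an orthonormal basis gives $\E W_2^2(\tilde P,P)\le4n^{-1}\sum_js_j^2$.

By Lemma~\ref{lem:poinc}, the operator has norm $O(1)$ and lies within $Cr$ of $\Pi_h\Pi_r$, whose rank is $O(r^{-d})$. So $s_j\lesssim j^{-1/d}$, and $s_j=0$ for $j>Ch^{-d}$. This proves the claim for $h\ge n^{-1/d}$. For smaller $h$, compare $\tilde P$ with the measure built at scale $\bar h$. Both are within $2\bar h$ of $P_n$ in $W_2$, and $\bar h^2\lesssim V$.
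\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cell}]
By gluing and data processing, replacing $\zeta$ by $\zeta\one_A$ changes each of the two costs by at most $\bE|\zeta|\one_{A^c}$. So it suffices to prove the bound $2E_{24}/m$, where $E_t=\int e^{t|z|}\dd\nu$.

Write the optimal density for $(\lambda,\nu)$ as $q(x,z)=e^{x\cdot z-\phi(x)-\psi(z)}$, with potentials extended as in \eqref{eq:sink}. Then $\psi$ is $1$-Lipschitz, so $\phi$ oscillates by at most $2\log E_2$ on the unit ball. The same holds for the potential $\hat\phi$ of $(\lambda_m,\nu)$. For $t\in[0,1]$ let $\phi_t=(1-t)\phi+t\hat\phi$. Then $x\mapsto x\cdot z-\phi_t(x)$ oscillates by at most $\log B(z)$, where $B(z)=E_2^2e^{2|z|}$. In particular $\hat q(z)=\int q\dd\lambda_m$ satisfies
\[
\hat q\ge1/B,\qquad q/\hat q\le B,\qquad\E\hat q=1,\qquad\E(\hat q-1)^2\le B/m.
\]

Consider the empirical semi-dual
\[
J(t)=-\int\phi_t\dd\lambda_m-\int\log\Big(\int e^{x\cdot z-\phi_t(x)}\dd\lambda_m(x)\Big)\dd\nu(z),\qquad J(1)=\OT(\lambda_m,\nu).
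\]
Since $s-1-\log s\le(s-1)^2/s$,
\[
\E J(0)-\OT(\lambda,\nu)=\E\int(\hat q-1-\log\hat q)\dd\nu\le\frac1m\int B^2\dd\nu.
\]
Let $v^2=\Var_{\lambda_m}(\phi-\hat\phi)$ and $\vartheta(x)=\int q\,(1-1/\hat q)\dd\nu$. Then $\int\vartheta\dd\lambda_m=0$, and
\[
J'(0)=\int(\phi-\hat\phi)\vartheta\dd\lambda_m\le v\int B|\hat q-1|\dd\nu.
\]
Also, $-J''(t)$ is the $\nu$-average of the variances of $\phi-\hat\phi$ under laws whose $\lambda_m$-density is at least $1/B$. So $-J''(t)\ge v^2/\int B\dd\nu$. Maximizing over $v$,
\[
\E[J(1)-J(0)]\le\frac12\int B\dd\nu\cdot\E\Big(\int B|\hat q-1|\dd\nu\Big)^2\le\frac1{2m}\int B\dd\nu\int B^3\dd\nu.
\]
The total is at most $\frac2m\int B^4\dd\nu=\frac2mE_2^8E_8\le\frac2mE_{24}$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:main}}

\begin{proof}[Proof of Proposition~\ref{prop:fisher}]
\emph{Upper bound.} Recall that
\[
Z(x)m(x)=\int(T_0(x+z)-T_0(x))e^{-D(x,x+z)/\eps}p(x+z)\dd z.
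\]
Let $A=\nabla^2\varphi_0(x)$. Replacing the kernel by the odd function $Az\,e^{-z^\top Az/(2\eps)}$ changes $m(x)$ by $O(h\eta)$. We may then replace $p(x+z)$ by $(p(x+z)-p(x-z))/2$. By Cauchy--Schwarz,
\[
|m(x)|^2\lesssim\eps\eta^2+\frac{\eps h^d}{w(x)}J(x),\qquad J(x):=h^{-d}\int e^{-c|z|^2/\eps}\big(\sqrt{p(x+z)}-\sqrt{p(x)}\big)^2\dd z.
\]
If $p(x)$ is at most four times the average of $p$ on $B(x,h)$, this gives $p|m|^2\lesssim\eps\eta^2p+\eps J$ at $x$. Otherwise $p(x)\lesssim J(x)$, and the same bound follows from $|m|\lesssim h$. Since $\omega(t)\le(1+t/h)\omega(h)$, we have $\int J\dd x\lesssim\omega(h)^2$.

\emph{The bound $b\gtrsim\eps$.} For $x\in\cX_0$, the law $k^\circ(x,\cdot)P$ has Lebesgue density $O(h^{-d})$. Hence $\int D^\circ\dd\pi^\circ\gtrsim\eps$. By symmetry, Lemma~\ref{lem:kernel}(c) and Theorem~\ref{thm:bias},
\[
\int D^\circ\dd\pi^\circ=\int x\cdot(T_0(x)-T_0(x'))\dd\pi^\circ\lesssim\|\nabla\bar f\|+h\eta\lesssim b.
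\]

\emph{The boundary.} Let $P$ be nondegenerate. By the previous bound we may assume that $h$ is small. Each law $k^\circ(x,\cdot)P$ lives on $\cX$ and has Lebesgue density at most $Ch^{-d}e^{-c|x-x'|^2/\eps}$. By the theorems of Rademacher and Egorov, a chart of $\partial\cX$ is uniformly differentiable on a set $\Sigma$ of positive surface measure.

Let $x_0\in\Sigma$ have inner normal $\nu$, let $x\in\cX\cap B(x_0,h)$, and put $t=\nu\cdot(x'-x_0)/h$. Under $k^\circ(x,\cdot)P$, the mean of the negative part of $t$ tends to zero with $h$, uniformly in $x_0$ and $x$. For a small constant $c_2\le1$, the event $|t|\le c_2$ has probability at most $1/4$. So $t$ has mean at least $c_2/2$ for small $h$. It follows that $|v(x)|\ge c_2h/4$ whenever $|x-x_0|\le c_2h/4$. As $x_0$ ranges over $\Sigma$, these points have $P$-mass $\gtrsim h$. By Lemma~\ref{lem:kernel}(c) and Theorem~\ref{thm:bias}, $b^2\gtrsim\|v\|^2\gtrsim h^3$.
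\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
For $\beta\ge1$, the minimum of $\eps^\beta+V$ is of order $r_n(\beta)$, and it is attained at $\eps\asymp n^{-2/(2\beta-2+d)}$.

(a) Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:fisher}. In the three cases, $\omega(t)^2$ is respectively at most $2$, $O(t^{2\alpha-2}+t)$ and $O(t^2)$.

(b) For $\eps$ below a constant $\eps_0$, the term $H^2\eps^\alpha$ can be absorbed, and $\cR\gtrsim\eps^{3/2}+V$. For $\eps\ge\eps_0$, the Lipschitz continuity of $\hat\psi$ gives $\hat\pi^x\ge cP_n'$ for $x\in\cX$. The first coordinate of $\E\hat T(x)$ then exceeds the minimum of that coordinate over the support of $Q$ by a constant. Integrating over a small ball around a point where $T_0$ attains this minimum gives $\cR\gtrsim1$.

(c) The upper bound is (a), with $\beta$ in place of $\alpha$. The lower bound is \eqref{eq:minimax} if $\beta=\alpha$. If $\beta=3/2$, it is (b) with $P=Q$ uniform. Let $\beta=1+s$. By the proof of (b), we may assume that $\eps$ is small. Take $j=\lceil1/h\rceil$ and $P=Q$ with $p(x)=1+cj^{-s}\cos(2\pi jx_1)$, so that $H=0$. On $[1/4,3/4]^d$,
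\[
(2\pi\eps)^{-d/2}Z(x)=1+cj^{-s}e^{-2\pi^2j^2\eps}\cos(2\pi jx_1),
\]
up to an error that is exponentially small in $C^1$. So $\eps^2I_\eps\gtrsim\eps^{1+s}$, and Theorem~\ref{thm:main} gives $\cR\gtrsim\eps^\beta+V$.
\end{proof}

\section{Proof of Theorem~\ref{thm:free}}

Compare $\hat\pi$ with an optimal matching of $P_n$ and $P_n'$, whose mutual information is $\log n$. This gives
\[
\int|\hat T-T_0|^2\dd P_n\lesssim\eps\cF(\hat\pi)\lesssim W_2^2(P_n,P_n')+\eps\log n.
\]
For compactly supported $P$, we have $\E W_2^2(P_n,P)\lesssim n^{-2/(d\vee4)}\log n$ \cite{FG}. It remains to replace $P_n$ by $P$ on the left.

Fix a cube containing $0$ and the $1$-neighborhood of $\cX$. Let $\Phi$ be the class of $C^1$ convex functions on it that vanish at $0$ and have gradient bounded by $\max_\cX|T_0|$. It contains $\hat\varphi-\hat\varphi(0)$. By Bronshtein's theorem \cite{Bro}, $\Phi$ has a $\tau$-net $\varphi_1,\dots,\varphi_J\in\Phi$ in the uniform norm, with $\log J\lesssim\tau^{-d/2}$.

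Let $g_j(x)$ be the supremum of $|\nabla\varphi(x)-\nabla\varphi_j(x)|$ over all $\varphi\in\Phi$ within $\tau$ of $\varphi_j$. For such $\varphi$, $x\in\cX$ and $s\in(0,1]$, convexity gives
\[
|\partial_i\varphi(x)-\partial_i\varphi_j(x)|\le2\tau/s+\partial_i\varphi_j(x+se_i)-\partial_i\varphi_j(x-se_i).
\]
The last difference is nonnegative. Integrating along lines shows that its Lebesgue integral over $\cX$ is $O(s)$. For $t\ge4d\tau$, take $s=4d\tau/t$. Markov's inequality and $p\le M$ give $P(g_j>t)\lesssim\tau/t^2$. As $g_j$ is bounded, $\int g_j^2\dd P\lesssim\tau\log(2/\tau)$.

Let $u$ range over the $2J$ bounded nonnegative functions $g_j^2$ and $|\nabla\varphi_j-T_0|^2$. Bernstein's inequality and a union bound give a random $\Delta\ge0$ with $\E\Delta\lesssim\tau^{-d/2}/n$ such that, for all these $u$,
\[
\int u\dd P\le2\int u\dd P_n+\Delta,\qquad\int u\dd P_n\le2\int u\dd P+\Delta.
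\]
Choose $j$ with $\varphi_j$ within $\tau$ of $\hat\varphi-\hat\varphi(0)$. Then $|\hat T-\nabla\varphi_j|\le g_j$, so
\[
\|\hat T-T_0\|^2\lesssim\int|\hat T-T_0|^2\dd P_n+\int g_j^2\dd P+\Delta.
\]
Take expectations and set $\tau=n^{-2/(d+2)}$.\qed

\begin{thebibliography}{99}\small
\bibitem{BM} S. Balakrishnan and T. Manole. Stability bounds for smooth optimal transport maps and their statistical implications. Preprint, 2025.
\bibitem{Bro} E. M. Bronshtein. $\eps$-entropy of convex sets and functions. \emph{Siberian Math. J.}, 1976.
\bibitem{DGS} N. Deb, P. Ghosal and B. Sen. Rates of estimation of optimal transport maps using plug-in estimators via barycentric projections. \emph{NeurIPS}, 2021.
\bibitem{DGK} P. Dvurechensky, A. Gasnikov and A. Kroshnin. Computational optimal transport: complexity by accelerated gradient descent is better than by Sinkhorn's algorithm. \emph{ICML}, 2018.
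\bibitem{EN} S. Eckstein and M. Nutz. Quantitative stability of regularized optimal transport and convergence of Sinkhorn's algorithm. \emph{SIAM J. Math. Anal.}, 2022.
\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields}, 2015.
\bibitem{GN} A. Gonz\'alez-Sanz and M. Nutz. Geometry and convergence of quadratically regularized optimal transport II. arXiv:2610.02077, 2026.
\bibitem{GNS} A. Gonz\'alez-Sanz, M. Nutz and A. J. Stromme. Finite-sample bounds for regularized optimal transport. arXiv:2606.25947, 2026.
\bibitem{HR} J.-C. H\"utter and P. Rigollet. Minimax estimation of smooth optimal transport maps. \emph{Ann. Statist.} 49, 1166--1194, 2021.
\bibitem{MBNW} T. Manole, S. Balakrishnan, J. Niles-Weed and L. Wasserman. Plugin estimation of smooth optimal transport maps. \emph{Ann. Statist.}, 2024.
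\bibitem{MC} N. F. Marshall and R. R. Coifman. Manifold learning with bi-stochastic kernels. \emph{IMA J. Appl. Math.}, 2019.
\bibitem{Mor} G. Mordant. The statistics of entropic optimal transport with decreasing regularisation. arXiv:2412.12007.
\bibitem{MP} G. Mulcahy and S. Pal. Diffusion approximations to Schr\"odinger bridges and the convergence of entropic potentials. arXiv:2609.22595, 2026.
\bibitem{NB} J. Niles-Weed and Q. Berthet. Minimax estimation of smooth densities in Wasserstein distance. \emph{Ann. Statist.}, 2022.
\bibitem{Nutz} M. Nutz. \emph{Introduction to entropic optimal transport}. Lecture notes, 2021.
\bibitem{Pal} S. Pal. On the difference between entropic cost and the optimal transport cost. \emph{Ann. Appl. Probab.}, 2024.
\bibitem{Pey} R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.}, 2018.
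\bibitem{PCN} A.-A. Pooladian, M. Cuturi and J. Niles-Weed. Debiaser beware: pitfalls of centering regularized transport maps. \emph{ICML}, 2022.
\bibitem{PDN} A.-A. Pooladian, V. Divol and J. Niles-Weed. Minimax estimation of discontinuous optimal transport maps: the semi-discrete case. \emph{ICML}, 2023.
\bibitem{PNW} A.-A. Pooladian and J. Niles-Weed. Entropic estimation of optimal transport maps. arXiv:2109.12004, 2021.
\bibitem{RS} P. Rigollet and A. J. Stromme. On the sample complexity of entropic optimal transport. \emph{Ann. Statist.}, 2025.
\bibitem{Seguy} V. Seguy, B. B. Damodaran, R. Flamary, N. Courty, A. Rolet and M. Blondel. Large-scale optimal transport and mapping estimation. \emph{ICLR}, 2018.
\bibitem{Str} A. J. Stromme. Minimum intrinsic dimension scaling for entropic optimal transport. Preprint, 2023.
\end{thebibliography}

\end{document}
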